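\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ka}{K\"{a}hler}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ob}{\overline{\omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The $C^{2,\alpha}$-estimate for conical K\"{a}hler-Ricci flow]{A short proof of the $C^{2,\alpha}$-estimate for conical K\"{a}hler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's third derivative estimate for the conical \ka-Ricci flow along a simple normal crossing divisor, for all cone angles and the full range of H\"older exponents. The proof uses the maximum principle, rescaling, and the usual interior estimates away from the divisor. It needs no Harnack inequality, no Sobolev inequality and no conical Schauder theory.
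\end{abstract}

\maketitle

\section{Introduction}

In the construction of conic \ka\ metrics one has to pass from a Laplacian estimate to a H\"older estimate for the metric. For cone angles less than $\pi$ this can be done by Calabi's third order estimate \cite{Br}. For general angles there are three main methods. Guenancia and P\u{a}un \cite{GP} adapt the Evans-Krylov argument, using branched covers and a conical weak Harnack inequality. Chen and Wang \cite{CW2}, following \cite{CDS2}, treat the flow along a smooth divisor by a blow-up argument and a Liouville theorem. They use De Giorgi-Moser theory and conical Schauder estimates; for the latter see \cite{Do12,CW1}, and \cite{GS,dBE} in the normal crossing case. Tian \cite{Ti} proves an integral estimate for the third derivatives by comparison with harmonic forms; see also \cite{HTW}. Shen \cite{Sh2} carried Tian's method over to the flow with normal crossings, by way of a lower bound for the scalar curvature, Moser iteration, a weak Harnack inequality and Gehring's lemma. In this note we prove Shen's theorem without any of these tools.

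The setting is that of \cite{Sh1,Sh2}. Let $(M,\omega_0)$ be a compact \ka\ manifold of dimension $n$, let $D=D_1\cup\dots\cup D_l$ be a simple normal crossing divisor, and let $\beta_1,\dots,\beta_l\in(0,1)$. Choose defining sections $S_i$ of the $D_i$ and Hermitian metrics on their line bundles, with curvature forms $\Theta_i$. For small $\kappa>0$ the form $\omega^*=\omega_0+\kappa\sum_i\ddb\|S_i\|^{2\beta_i}$ is a conic \ka\ metric. The conical \ka-Ricci flow is
\begin{equation}\label{eq:flow}
\partial_t\omega=-\Ric(\omega)+2\pi\sum_{i=1}^l(1-\beta_i)[D_i],\qquad \omega(0)=\omega^*.
\end{equation}
Given a smooth volume form $\Omega$, one writes $\omega=\ob_t+\ddb\varphi$, where
\[
\ob_t=\omega^*-t\Big(\Ric(\Omega)-\sum_i(1-\beta_i)\Theta_i\Big).
\]
Let $T_0$ be the supremum of the times at which the class of $\ob_t$ is \ka. The solution constructed in \cite{Sh1} is smooth on $(M\setminus D)\times[0,T_0)$, and for each $T<T_0$ there is a constant $A$ with
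\begin{equation}\label{eq:lap}
A^{-1}\ob_0\le\omega\le A\ob_0\qquad\text{on }(M\setminus D)\times[0,T].
\end{equation}
These facts are the starting point of \cite{Sh2}, and they are all that we use about the solution. We write $\nabla^3\varphi=\nabla(\ddb\varphi)$, where $\nabla$, norms and distances are those of $\ob_0$, and we put $\overline\beta=\max_i\beta_i$.

\begin{theorem}[{\cite[Theorem 1.1]{Sh2}}]\label{mainthm}
Let $0<\alpha<\min\{\overline\beta^{-1}-1,1\}$ and $T<T_0$. There are constants $r_0\in(0,1)$ and $C_\alpha$ such that
\begin{equation}\label{eq:main}
\iint_{P_r(x_0,t_0)}|\nabla^3\varphi|^2\,\ob_0^n\,dt\le C_\alpha r^{2n+2\alpha}
\end{equation}
whenever $(x_0,t_0)\in M\times(0,T]$ and $0<r<r_0$. Here $P_r(x_0,t_0)$ is the part of $B_r(x_0)\times(t_0-r^2,t_0]$ on which $t\ge0$.
\end{theorem}

We obtain \eqref{eq:main} by integrating the pointwise bound
\begin{equation}\label{eq:pointwise}
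|\nabla^3\varphi|\le C\dist(\cdot,D)^{\alpha-1}\qquad\text{on }(M\setminus D)\times(0,T].
\end{equation}
The $C^{2,\alpha}$-estimate also follows.

\begin{corollary}\label{cor}
For the same $\alpha$ and $T$, the form $\ddb\varphi$ is bounded in $C^{\alpha,\alpha/2}(M\times[0,T])$ with respect to $\ob_0$.
\end{corollary}

\begin{remark}
The meaning of $\nabla^3\varphi$ and the dependence of the constants on $T$ are not spelled out in the statement in \cite{Sh2}. They are those of the proof given there, and both are necessary. Indeed, replacing $\Omega$ by $e^f\Omega$ replaces $\varphi$ by $\varphi-tf$, so the estimate must also hold for $tf$, for every smooth $f$. This excludes a constant independent of $T$ when $T_0=\infty$. It also excludes derivatives of type $(3,0)$: if $\beta_1>\frac12$ and $f=\operatorname{Re}z_1$ near a general point of $D_1=\{z_1=0\}$, these have size $\dist(\cdot,D)^{1/\beta_1-3}$ and are not square integrable.
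\end{remark}

The proof is a blow-up argument, and this framework is not new. It goes back to Simon \cite{Si}, and was applied to the conical flow in \cite{CW2}. The alternative between a nonlinear and a linear Liouville theorem appears in Hein and Tosatti \cite{HT}, and our choice of scale follows Serra \cite{Se}. Closest to our scheme is the work of Klemmensen \cite{Kl}, who estimates the uniform distance to a family of model metrics and obtains a small H\"older exponent on Calabi-Yau cones with smooth link.

The simplification here is that we take limits only away from $D$, so that no regularity theory on $D$ is needed. This is possible because Donaldson's distance \cite{Do85} from the flow to a parallel metric is a subsolution of the heat equation, and an explicit barrier prevents subsolutions from concentrating on $D$ (Lemma \ref{lem:barrier}). The barrier is built from a power of the defining function of $D$, as are those in \cite{Je,GP}. The same lemma proves the nonlinear Liouville theorem, where, as in \cite{CW2}, we apply the maximum principle to the trace of the metric. The exponent $\overline\beta^{-1}-1$ comes from Liouville's theorem in one complex variable; a different reduction of mixed derivatives to one variable is used in \cite{GS}.

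Section \ref{sec:prelim} contains the barrier and the two Liouville theorems. Section \ref{sec:proof} contains the blow-up argument and the proofs of Theorem \ref{mainthm} and Corollary \ref{cor}.

\section{Preliminaries}\label{sec:prelim}

We first work on a flat model. Let $\beta\in(0,1]^n$, and call the index $i$ \emph{conical} if $\beta_i<1$. Fix $\alpha\in(0,1)$ with $\alpha<\beta_i^{-1}-1$ for all conical $i$. In the model, $D\subset\C^n$ is the union of the hyperplanes $\{z_i=0\}$ with $i$ conical. Put
\[
w_i=z_i^{\beta_i},\qquad \rho_i=|w_i|,\qquad \rho^2=\sum_{i=1}^n\rho_i^2,\qquad d=\min\big(\{1\}\cup\{\rho_i: i\text{ conical}\}\big).
\]
The $w_i$ are local coordinates off $D$, in which the cone metric $\hat g$ with \ka\ form $\ddb\rho^2$ is Euclidean. We identify metrics and real $(1,1)$-forms with their Hermitian matrices in these coordinates. Norms and the connection $\hat\nabla$ are those of $\hat g$. Let
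\begin{gather*}
U_r=\{\rho_i<3r\text{ for conical }i,\ \ \rho_i<r\text{ for the other }i\},\\
Q_r=(U_r\setminus D)\times(-r^2,0],\qquad Q_\infty=(\C^n\setminus D)\times(-\infty,0].
\end{gather*}
The factor $3$ will make certain neighborhoods in Section \ref{sec:proof} nested.

Let $\cP$ be the space of time-independent parallel real $(1,1)$-forms on $\C^n\setminus D$. A loop around $\{z_i=0\}$ multiplies $dw_i$ by $e^{2\pi\sqrt{-1}\beta_i}$. So $\cP$ consists of the constant Hermitian matrices $h$ with $h_{i\bar j}=0$ whenever $i$ is conical and $j\ne i$.

By a \emph{flow} we mean a smooth \ka\ solution of $\partial_tg=-\Ric(g)$ on some $Q_r$, with $A^{-1}\hat g\le g\le A\hat g$. Nothing is assumed on $D$. The rescaling $g^R(w,t)=g(Rw,R^2t)$ takes flows to flows and fixes each element of $\cP$. In the model, $c$ and $C$ denote positive constants depending only on $n,\beta,A,\alpha$.

Let $\Box=\partial_t-g^{i\bar j}\partial_i\partial_{\bar j}$, acting on matrices entry by entry. The coordinate formula for the Ricci tensor of a \ka\ metric gives the first of the following identities, and the second follows from it by the product rule:
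\begin{equation}\label{eq:matrix}
\Box g=-g^{i\bar j}\,(\partial_ig)\,g^{-1}(\partial_{\bar j}g),\qquad
\Box(g^{-1})=-g^{i\bar j}\,g^{-1}(\partial_{\bar j}g)\,g^{-1}(\partial_ig)\,g^{-1}.
\end{equation}
Both right hand sides are negative semidefinite, since $\partial_{\bar j}g=(\partial_jg)^*$. For positive $h\in\cP$, Donaldson's distance is $\sigma(g,h)=\tr(h^{-1}g)+\tr(hg^{-1})-2n$. Taking traces in \eqref{eq:matrix} gives
\begin{equation}\label{eq:sub}
\Box\tr g\le-c|\hat\nabla g|^2,\qquad \Box\,\sigma(g,h)\le0.
\end{equation}
In terms of the eigenvalues $\lambda$ of $h^{-1}g$ we have $\sigma=\sum(\lambda-1)^2/\lambda$. Hence
\begin{equation}\label{eq:equiv}
c|g-h|^2\le\sigma(g,h)\le C|g-h|^2\qquad\text{if }(2A)^{-1}\hat g\le h\le2A\hat g.
\end{equation}

We shall use the local form of Calabi's estimate and its higher order versions for smooth flows \cite[Corollary 1.2]{SW}: \emph{if no index is conical and $g$ is a flow on $Q_1$, then $|\hat\nabla^mg|\le C(m,n,A)$ on $Q_{7/8}$ for every $m$.} It has the following standard consequence.

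\begin{lemma}\label{lem:interior}
Suppose that no index is conical, $g$ is a flow on $Q_r$, and $h$ is a constant Hermitian matrix. Then $|\hat\nabla^mg|\le C_mr^{-m}\sup_{Q_r}|g-h|$ on $Q_{r/2}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $\epsilon=\sup|g-h|\le1$. By the quoted estimate and interpolation, each spatial derivative of $g$ is $O(\sqrt\epsilon)$ on $Q_{3/4}$. By \eqref{eq:matrix} the same holds for derivatives involving $t$. So $\Box(g-h)$, which is quadratic in $\hat\nabla g$, is $O(\epsilon)$ in every $C^m(Q_{3/4})$. Now apply the classical interior Schauder estimates to each entry of $g-h$.
\end{proof}

The next lemma is the familiar fact that a divisor can be ignored in the maximum principle for bounded functions.

\begin{lemma}\label{lem:max}
Let $W\subset\C^n$ be bounded and open, and let $Z$ be the zero set of a polynomial $F\not\equiv0$. Let $u$ be smooth and bounded above on $(W\setminus Z)\times(t_1,t_2]$, with $\Box u\le0$. If $\limsup u\le0$ at the points of the parabolic boundary of $W\times(t_1,t_2]$ where $F\neq0$, then $u\le0$.
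\end{lemma}

\begin{proof}
Normalize $|F|\le1$ on $W$. Since $\log|F|$ is pluriharmonic off $Z$, the function $u+\epsilon\log|F|$ is a subsolution, and it tends to $-\infty$ along $Z$. By the usual maximum principle it is nonpositive. Let $\epsilon\downarrow0$.
\end{proof}

We now show that a bounded subsolution is controlled by its values at a definite distance from $D$. For $0<\theta\le1$ put
\[
\delta=\frac{\theta^2}{4A(nA+1)},\qquad K_\theta=Q_1\cap\{d\ge\delta\}.
\]
The set $K_\theta$ is relatively compact in $Q_\infty$ and does not depend on the flow.

\begin{lemma}\label{lem:barrier}
Let $g$ be a flow on $Q_1$, and let $v$ be a bounded smooth function on $Q_1$ with $\Box v\le0$. Then
\[
\sup_{Q_\theta}v\le\sup_{K_\theta}v+13n\theta^2\Big(\sup_{Q_1}v-\sup_{K_\theta}v\Big).
\]
\end{lemma}

\begin{proof}
The function
\[
\psi=\rho^2-t+\theta^2\sum_{i\text{ conical}}(3-\rho_i)
\]
is nonnegative on $Q_1$, at least $1$ on the parabolic boundary of $U_1\times(-1,0]$, and at most $13n\theta^2$ on $Q_\theta$. Since $\partial_i\partial_{\bar i}\rho_i=1/(4\rho_i)$,
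\[
\Box\psi\ge-1-nA+\frac{\theta^2}{4Ad}\ge0\qquad\text{where }d<\delta.
\]
Let $m=\sup_{K_\theta}v$ and $N=\sup_{Q_1}v$. Then $v\le m+(N-m)\psi$ on $K_\theta$. Lemma \ref{lem:max}, with $W=U_1\cap\{d<\delta\}$, gives the same inequality on the rest of $Q_1$.
\end{proof}

From this we obtain the nonlinear Liouville theorem.

\begin{proposition}\label{prop:nonlinear}
Every flow $g$ on $Q_\infty$ belongs to $\cP$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:interior} there are $R_k\to\infty$ such that $g^{R_k}$ converges in $C^\infty_{\rm loc}(Q_\infty)$ to a flow $g^\infty$. Fix $\theta$ with $13n\theta^2=\frac12$. Let $\Psi(g)$ be either $\tr g$ or $\sigma(g,h)$, with $h\in\cP$ positive. Lemma \ref{lem:barrier}, applied to $\Psi(g^{R_k})$, gives
\[
\sup_{Q_{\theta R_k}}\Psi(g)\le\frac12\sup_{K_\theta}\Psi(g^{R_k})+\frac12\sup_{Q_\infty}\Psi(g).
\]
Letting $k\to\infty$, we get
\begin{equation}\label{eq:attained}
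\sup_{Q_\infty}\Psi(g^\infty)\le\sup_{Q_\infty}\Psi(g)\le\max_{\overline{K_\theta}}\Psi(g^\infty).
\end{equation}
Thus $\tr g^\infty$ attains its supremum off $D$ at a time $t\ge-1$. By the strong maximum principle it is constant for $t\le-1$. By \eqref{eq:sub} and \eqref{eq:matrix}, $g^\infty$ equals some $h\in\cP$ for $t\le-1$.

Lemma \ref{lem:max} gives $\sigma(g^\infty,h)\le CR^{-2}(\rho^2+nA(t+1))$ on $(U_R\setminus D)\times[-1,0]$ for every $R$, so $g^\infty=h$ for all $t\le0$. Now \eqref{eq:attained} with $\Psi=\sigma(\cdot,h)$ shows that $g=h$.
\end{proof}

The linear Liouville theorem is where the range of $\alpha$ comes from.

\begin{proposition}\label{prop:linear}
Let $h\in\cP$ be positive. Let $\eta$ be a smooth family of closed real $(1,1)$-forms on $Q_\infty$ such that $\partial_t\eta=h^{i\bar j}\partial_i\partial_{\bar j}\eta$ and $\sup_{R\geq1}R^{-\alpha}\sup_{Q_R}|\eta|<\infty$. Then $\eta\in\cP$.
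\end{proposition}

\begin{proof}
After scaling the conical coordinates and changing the others linearly, we may assume that $h=\hat g$. We first show that a real function $f$ on $Q_\infty$ which solves the heat equation of $\hat g$, with $\sup_{Q_R}|f|\le R^\alpha$ for $R\ge1$, is constant.

Let $\tau$ be the isometry $z_j\mapsto\bar z_j$, the other coordinates being fixed. Then $f-f\circ\tau$ solves the heat equation and vanishes on $\{\operatorname{Im}z_j=0\}$. On $W=U_R\cap\{\operatorname{Im}z_j>0\}$ take the principal branch of $w_j$, so that $y=\operatorname{Im}w_j\in(0,3R)$. The function
\[
\psi=\rho^2-t+2(n+1)\,y\,(3R-y)
\]
solves the heat equation and is at least $\rho^2-t$. Lemma \ref{lem:max} therefore gives $|f-f\circ\tau|\le2R^{\alpha-2}\psi$ on $(W\setminus D)\times(-R^2,0]$. At a fixed point this bound is $O(R^{\alpha-1})$, so $f=f\circ\tau$.

The same holds for the reflection in any line through $0$ in any $z_j$-plane. Hence $f=F(\rho_1,\dots,\rho_n,t)$ for some function $F$. Then $F(|w_1|,\dots,|w_n|,t)$ is a single-valued solution of the Euclidean heat equation on the complement of the coordinate hyperplanes in $\C^n_w$. There the argument applies to the reflection in \emph{any} line of the $w_j$-plane, if in Lemma \ref{lem:max} we take for $Z$ these hyperplanes and their mirror images. So $f$ is constant in space, and hence in time.

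The entries $\eta_{i\bar i}$, and the entries $\eta_{i\bar j}$ with neither index conical, are single-valued. By what we have shown they are constant. Now let $i$ be conical and $j\ne i$. Since $\eta$ is closed,
\[
\partial_{\bar i}\eta_{i\bar j}=\partial_{\bar j}\eta_{i\bar i}=0.
\]
Fix $t$ and the coordinates $w_m$ with $m\ne i$. The form $\eta_{i\bar j}\,dw_i$ is single-valued in $z_i$, so it equals $q(z_i)\,dz_i$ with $q$ holomorphic on $\C\setminus\{0\}$. We have $q=O(|z_i|^{\beta_i-1})$ at $0$, so the singularity is removable. At infinity $q=O(|z_i|^{\beta_i-1+\alpha\beta_i})$, and this exponent is negative because $\alpha<\beta_i^{-1}-1$. Hence $q=0$, and $\eta\in\cP$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

For a flow $g$ in the model, put
\[
E(r)=\min_{h\in\cP}\,\sup_{Q_r}|g-h|.
\]
This is nondecreasing in $r$ and at most $C$. The main step is its decay.

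\begin{lemma}\label{lem:decay}
Every flow on $Q_s$ satisfies $E(r)\le C(r/s)^\alpha E(s)$ for $0<r\le s$.
\end{lemma}

\begin{proof}
We may take $s=1$. If the lemma fails, there are flows $g_k$ and radii $s_k$ with $s_k^{-\alpha}E_k(s_k)>kE_k(1)$. Choose $r_k\in[s_k,1]$ at which $r^{-\alpha}E_k(r)$ is at least half of its supremum over $[s_k,1]$. Then $kE_k(1)<2r_k^{-\alpha}E_k(1)$, so $r_k\to0$. Replace $g_k$ by its rescaling $g_k^{r_k}$. We now have
\[
\epsilon_k:=E_k(1)>0,\qquad E_k(R)\le2R^\alpha\epsilon_k\quad\text{for }1\le R\le1/r_k.
\]
Let $h_k\in\cP$ realize $E_k(1)$, and put $\eta_k=(g_k-h_k)/\epsilon_k$. A form realizing $E_k(R)$ differs from $h_k$ by at most $E_k(R)+\epsilon_k$. Therefore
\begin{equation}\label{eq:growth}
\sup_{Q_R}|\eta_k|\le5R^\alpha\qquad\text{for }1\le R\le1/r_k.
\end{equation}
By Lemma \ref{lem:interior} and \eqref{eq:matrix}, after passing to a subsequence, $\eta_k\to\eta$ in $C^\infty_{\rm loc}(Q_\infty)$, $h_k\to h$ and $\epsilon_k\to\epsilon\ge0$.

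If $\epsilon>0$, then $h+\epsilon\eta=\lim g_k$ is a flow on $Q_\infty$, so $\eta\in\cP$ by Proposition \ref{prop:nonlinear}. If $\epsilon=0$, then $h=\lim g_k$ is positive. In that case \eqref{eq:matrix} gives $(\partial_t-g_k^{i\bar j}\partial_i\partial_{\bar j})\eta_k=O(\epsilon_k|\hat\nabla\eta_k|^2)$, so $\eta$ satisfies the hypotheses of Proposition \ref{prop:linear}, and again $\eta\in\cP$.

Thus $h_k'=h_k+\epsilon_k\eta$ lies in $\cP$. The difference $g_k-h_k'=\epsilon_k(\eta_k-\eta)$ tends to $0$ at any fixed point, so \eqref{eq:equiv} applies to $h'_k$ for large $k$. Hence the subsolution
\[
v_k=\epsilon_k^{-2}\sigma(g_k,h_k')
\]
is comparable to $|\eta_k-\eta|^2$. In particular $v_k\to0$ locally uniformly on $Q_\infty$, and $\sup_{Q_R}v_k\le CR^{2\alpha}$ by \eqref{eq:growth}. On the other hand, $\sup_{Q_1}v_k\ge c$ by the definition of $E_k(1)$. Fix $R\geq1$ and apply Lemma \ref{lem:barrier} to $v_k(Rw,R^2t)$ with $\theta=1/R$. We obtain
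\[
c\le\limsup_{k\to\infty}\,\sup_{Q_1}v_k\le CR^{2\alpha-2},
\]
which is false for large $R$.
\end{proof}

We return to $M$, and let $g(t)$ be the metric of $\omega(t)$. Choose finitely many charts in which $D$ is a union of coordinate hyperplanes. In each chart let $\beta_i$ be the parameter attached to $\{z_i=0\}$, with $\beta_i=1$ if this hyperplane is not in $D$. After dilating the coordinates, we may assume that each chart contains $\{\max_i\rho_i\le3\}$ and that the sets $\{\max_i\rho_i<1\}$ cover $M$. By \eqref{eq:lap}, after enlarging $A$, we have $A^{-1}\hat g\le g\le A\hat g$ on each set $\{\max_i\rho_i\le3\}$. Constants may now depend also on the charts, the background data and $T$.

In a chart, $\ob_t=\chi+\ddb\sum_mf_m(z)|w_m|^2$, where the form $\chi=\chi(z,t)$ and the functions $f_m$ are smooth, and $f_m=0$ unless $m$ is conical. Put $J_i=dz_i/dw_i=\beta_i^{-1}w_i^{1/\beta_i-1}$. The matrix of $\ob_t$ in the coordinates $w$ is
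\begin{equation}\label{eq:background}
f_i\delta_{ij}+(f_i)_{\bar j}\,\bar w_i\bar J_j+(f_j)_i\,J_iw_j+\Big(\chi_{i\bar j}+\sum_m(f_m)_{i\bar j}|w_m|^2\Big)J_i\bar J_j,
\end{equation}
where the derivatives of $f_m$ and the components of $\chi$ refer to $z$. This is a smooth function of $(z,w,J)$. For conical $i$,
\begin{equation}\label{eq:J}
|(z_i,w_i,J_i)|\le C\rho_i^\alpha,\qquad\Big|\frac{d}{dw_i}(z_i,w_i,J_i)\Big|\le C\rho_i^{\alpha-1},
\end{equation}
while for the other indices $z_i=w_i$ and $J_i=1$. In particular,
\begin{equation}\label{eq:bgbound}
|\ob_t|\le C,\qquad|\hat\nabla\ob_t|\le Cd^{\alpha-1}.
\end{equation}

Fix $t_0\in(0,T]$ and a point $x\notin D$ with $\max_i\rho_i(x)<1$, and write $d_x=d(x)$. At each scale $r\in(0,1]$ we keep only the components of $D$ that are close to $x$. Let
\[
I_r=\{i\text{ conical}:\rho_i(x)<2r\}.
\]
Consider the model whose conical coordinates are the $z_i$ with $i\in I_r$, and whose remaining coordinates are the $w_i-w_i(x)$ with $i\notin I_r$. Let $V_r$ be the polydisc $U_r$ of this model. It maps into our chart by a local isometry, which need not be injective, and the image contains $x$. We pull $g$ back to $V_r$ and put
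\[
\cE(r)=\min_h\,\sup\big\{|g(y,t)-h|:\ y\in V_r\setminus D,\ \ t\in(t_0-r^2,t_0],\ t\ge0\big\},
\]
where $h$ ranges over the space $\cP$ of this model.

For $r\le s$ the map from $V_r$ to the chart factors through $V_s$, because $\rho_i<\rho_i(x)+r<3s$ on $V_r$ when $i\in I_s\setminus I_r$. Parallel forms pull back to parallel forms, so $\cE$ is nondecreasing.

\begin{lemma}\label{lem:scales}
Let $r_*=\min\{d_x/2,\sqrt{t_0}\}$ and $\mu(r)=(r+d_x)^{\alpha-1}$. Then $\cE(r)\le Cr\mu(r)$ for $r_*\le r\le1$, with $C$ independent of $x$ and $t_0$.
\end{lemma}

\begin{proof}
The estimate is clear at scale $1$. The numbers $\sqrt{t_0}$ and $\rho_i(x)/2$ cut $(r,1]$ into at most $n+2$ intervals $(a,b]$, and on each of them the model does not change. So it suffices to assume $\cE(b)\le Cb\mu(b)$ and to prove $\cE(a)\le Ca\mu(a)$ with a larger constant.

\emph{Case 1: $b\le\sqrt{t_0}$.} Then $a\ge r_*=d_x/2$. For $s\in(a,b]$, Lemma \ref{lem:decay} gives
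\[
\cE(a)\le\cE(s)\le C(s/b)^\alpha\cE(b)\le Cs^\alpha.
\]
Letting $s\downarrow a$, we get $\cE(a)\le Ca^\alpha\le Ca\mu(a)$.

\emph{Case 2: $a\ge\sqrt{t_0}$.} Here we compare with the initial metric. Let $h$ be the value of \eqref{eq:background} at $t=0$ and at the center of $V_b$, where $z_i=w_i=J_i=0$ for $i\in I_b$. Then $h_{i\bar j}=0$ for $i\in I_b$ and $j\ne i$, so $h$ is parallel on $V_b\setminus D$. As a limit of values of $g(0)$, it lies between $A^{-1}\hat g$ and $A\hat g$. Write $\tilde\rho$ for the function $\rho$ of the model $V_b$. We claim that
\begin{equation}\label{eq:initial}
|g(0)-h|\le C\mu(a)(a+\tilde\rho)\qquad\text{on }V_b\setminus D.
\end{equation}
It is enough to bound in this way the deviation of each $(z_i,w_i,J_i)$ from its value at the center, and we do so by \eqref{eq:J}. If $i\in I_b$, then $d_x\le2a$, so $\rho_i^\alpha\le a^{\alpha-1}(a+\rho_i)\le3\mu(a)(a+\tilde\rho)$. If $i\notin I_b$ is conical in the chart, then $\rho_i\ge\rho_i(x)/2\ge(a+d_x)/3$ on $V_b$, so the $w_i$-derivative of $(z_i,w_i,J_i)$ is at most $C\mu(a)$. This last bound also holds for the remaining indices, since $\mu(a)\ge\frac12$. This proves \eqref{eq:initial}.

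Since $b^2>t_0$, we have $|g(t)-g(0)|\le2\cE(b)\le Cb\mu(a)$ on $V_b\setminus D$ for $0\le t\le t_0$. Also $\tilde\rho\ge b$ on $\partial V_b$. Together with \eqref{eq:initial} and \eqref{eq:equiv}, this gives
\[
\sigma(g,h)\le C\mu(a)^2\,(a^2+\tilde\rho^2+nAt)
\]
off $D$ on the parabolic boundary of $V_b\times(0,t_0]$. The right hand side is a supersolution, so by Lemma \ref{lem:max} the inequality also holds inside. As $t_0\le a^2$, it follows that $\cE(a)\le\cE(s)\le Cs\mu(a)$ for $s\in(a,b]$. Let $s\downarrow a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The model $V_{r_*}$ has no conical index, its center is $x$, and $r_*^2\le t_0$. Lemmas \ref{lem:interior} and \ref{lem:scales} give
\[
|\hat\nabla g|(x,t_0)\le C\cE(r_*)/r_*\le Cd_x^{\alpha-1}.
\]
By \eqref{eq:bgbound}, $\hat\nabla\ob_t$ and the difference $\nabla-\hat\nabla$ of the two connections are also $O(d^{\alpha-1})$. Since $\ddb\varphi=\omega-\ob_t$ is bounded, we obtain $|\nabla^3\varphi|\le Cd^{\alpha-1}$. This proves \eqref{eq:pointwise}, because $\dist(\cdot,D)\le Cd$.

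Choose $r_0$ so that every ball of radius $r_0$ lies in the set $\{\max_i\rho_i<1\}$ of some chart. For $r<r_0$ the ball $B_r(x_0)$ then lies in a product of metric discs of radius $s=Cr$ in the $n$ two-dimensional cones. Each disc has area at most $Cs^2$. Splitting it along $\{\rho_i=s\}$ shows that the integral of $\rho_i^{2\alpha-2}$ over it is at most $Cs^{2\alpha}$. As $d^{2\alpha-2}\le1+\sum_{i\text{ conical}}\rho_i^{2\alpha-2}$, we get
\begin{equation}\label{eq:morrey}
\int_{B_r(x_0)}d^{2\alpha-2}\,\ob_0^n\le Cr^{2n-2+2\alpha}.
\end{equation}
Integration over a time interval of length at most $r^2$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
As in \cite{Do12,Sh1}, the H\"older norm of a form is that of its components in the frame $|z_i|^{1-\beta_i}\partial/\partial z_i$. Up to constant factors, these are the $w$-components multiplied by the phases $e^{\sqrt{-1}((\beta_i-1)\arg z_i-(\beta_j-1)\arg z_j)}$. If $i$ is conical and $j\ne i$, Lemma \ref{lem:scales} gives $|g_{i\bar j}(x,t_0)|\le\cE(\rho_i(x))\le C\rho_i(x)^\alpha$, and \eqref{eq:background} gives the same bound for $\ob_t$. So differentiating the phases costs only $O(d^{\alpha-1})$, and the components of $\ddb\varphi$ in this frame have gradient $O(d^{\alpha-1})$.

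In the coordinates $\rho_ie^{\sqrt{-1}\arg z_i}$ the metric $\hat g$ is uniformly equivalent to the Euclidean metric, and $D$ has real codimension two. Thus \eqref{eq:morrey} and Morrey's lemma \cite[Theorem 7.19]{GT} give the $C^\alpha$ bound in space. Finally, Lemma \ref{lem:scales} for $r\ge r_*$ and Lemma \ref{lem:decay} for $r<r_*$ give $\cE(r)\le Cr^\alpha$ for all $r\le1$. Hence $|g(x,t)-g(x,t_0)|\le C|t-t_0|^{\alpha/2}$, which is the bound in time.
\end{proof}

\end{document}
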